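\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Strong convexity of sandwiched entropies]{A Short Proof of the Strong Convexity of Sandwiched Entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bhatia, Jain and Lim that
bounds the Hessian of the sandwiched quasi-relative entropy from
above and below. An interchange of derivatives shows that the
Hessian is monotone in two matrix variables. Both bounds, with their
sharp constants, then follow from the case of scalar matrices. The
proof needs neither an integral representation nor a general formula
for the Hessian.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{H}$ for the $n\times n$ Hermitian matrices, with inner
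product $\langle X,Y\rangle=\tr XY$ and norm $\|\cdot\|_2$, and
$\mathbb{P}$ for the open cone of positive definite matrices in
$\mathbb{H}$. Throughout, $0<t<1$. The \emph{sandwiched
quasi-relative entropy} of $A,X\in\mathbb{P}$ is
\[
F_t(A,X)=\tr\left(A^{\frac{1-t}{2t}}XA^{\frac{1-t}{2t}}\right)^{t}.
\]
It underlies the sandwiched R\'enyi divergence of \cite{mds,wwy}. At
$t=1/2$ it is the \emph{fidelity}, which supplies the nonlinear term
of the squared Bures--Wasserstein distance.

For a smooth function $f:\mathbb{P}\to\mathbb{R}$, the notation
$k_1\le-\nabla^2f(X)\le k_2$ means that
\[
k_1\|Y\|_2^2\le-\frac{d^2}{ds^2}\Big|_{s=0}f(X+sY)\le k_2\|Y\|_2^2
\qquad\text{for all }Y\in\mathbb{H}.
\]
When this holds throughout a convex set, with $k_1>0$, the function
$-f$ is \emph{$k_1$-strongly convex} and \emph{$k_2$-smooth} there.
Our subject is the following result, Theorem 1 of \cite{bjl}.

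\begin{thm}[Bhatia, Jain and Lim]\label{T:main}
Let $0<\alpha\le\beta$, let $\alpha I\le A\le\beta I$, and put
$f(X)=F_t(A,X)$. Whenever $\alpha I\le X\le\beta I$,
\begin{equation}\label{E:main}
t(1-t)\alpha^{1-t}\beta^{t-2}\le-\nabla^2f(X)\le
t(1-t)\beta^{1-t}\alpha^{t-2}.
\end{equation}
\end{thm}

In particular, \eqref{E:main} holds on every compact convex subset
of the order interval $[\alpha I,\beta I]$, which is the form stated
in \cite{bjl}. These bounds give linear convergence of the gradient
projection method for barycenters \cite{bjl}. They are also used to
analyse a fixed-point algorithm in \cite{brt}. For related estimates
at $t=1/2$, see \cite[Appendix C.2]{acgs} and \cite{kss}.

The proof in \cite{bjl} computes the Hessian and then estimates it.
The gradient is found from the Daleckii--Krein formula. The power
$x^{t-1}$ is written as an integral of resolvents, and
differentiation expresses the Hessian as an integral of linear maps
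on $\mathbb{H}$. The spectrum of each of these maps is bounded, and
the resulting scalar integrals are evaluated.

We compute the Hessian only at multiples of $I$, where it is the
second derivative of $x^t$. The general case is reduced to this one
by a qualitative statement. For $B,X\in\mathbb{P}$ and a fixed
$Y\in\mathbb{H}$, let
\[
G(B,X)=\tr\left(B^{\frac12}XB^{\frac12}\right)^t,\qquad
q(B,X)=-\frac{d^2}{ds^2}\Big|_{s=0}G(B,X+sY).
\]

\begin{thm}\label{T:mono}
Let $B_0\le B_1$ and $X_0\ge X_1$ in $\mathbb{P}$. Then
$q(B_0,X_0)\le q(B_1,X_1)$.
\end{thm}

The reason is that the gradient of $G$ in $B$ is a concave function
of $X$, while its gradient in $X$ is a convex function of $X$. This
comes from a textbook fact about matrix powers; see Chapter V of
\cite{rbh}.

\begin{prop}\label{P:power}
For $0\le p\le1$, the map $X\mapsto X^p$ is concave and the map
$X\mapsto X^{-p}$ is convex on $\mathbb{P}$, with respect to the
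positive semidefinite order.
\end{prop}

What is new here is the direct argument for Theorem \ref{T:mono} and
its use to prove Theorem \ref{T:main}. The statement of Theorem
\ref{T:mono} can also be read off from the integral formula in
\cite{bjl}. For $t=1/2$, monotonicity in $X$ was obtained by
Kroshnin, Spokoiny and Suvorikova \cite{kss} from the differential
of the optimal transport map. Monotonicity in $B$ is an
infinitesimal case of a theorem of Lewin and Sabin
\cite[Theorem 1]{ls}: the Bregman divergence of $\tr\phi(X)$
decreases under congruence by contractions if and only if $\phi'$ is
operator monotone. They prove the ``if'' part from L\"owner's
integral representation, and the ``only if'' part by differentiating
with respect to the contraction. Our treatment of $B$ uses a similar
differentiation for the opposite implication. None of these results
is used below.

Section 2 computes the first derivative of $G$, and Section 3 proves
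the two theorems. The Appendix derives Proposition \ref{P:power}
from the Cauchy--Schwarz inequality, so that no integral
representation enters even indirectly.

\section{A Derivative Computation}

Let $M\in\mathbb{P}$. The function $Z\mapsto\tr Z^t$ is smooth on a
neighbourhood of $M$ in the space of all complex matrices, and
\begin{equation}\label{E:trace}
\frac{d}{dr}\Big|_{r=0}\tr(M+rW)^t=t\tr M^{t-1}W.
\end{equation}
Indeed, let $c=\|M\|$ be the operator norm of $M$. The binomial
series $Z^t=\sum_k\binom tk c^{t-k}(Z-cI)^k$ converges on the ball
$\|Z-cI\|<c$, which contains $M$. It may be differentiated term by
term, and by cyclicity of the trace the derivative of $\tr(Z-cI)^k$
in the direction $W$ is $k\tr(Z-cI)^{k-1}W$.

The next lemma combines the two familiar expressions for the
gradient of $G$; compare \cite[Section 2]{bjl} and
\cite[Lemma 3.1]{sra}.

\begin{lem}\label{L:der}
The function $G$ is smooth on $\mathbb{P}\times\mathbb{P}$. For
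$B,X\in\mathbb{P}$ and $P,Q\in\mathbb{H}$,
\begin{equation}\label{E:der}
\frac{d}{dr}\Big|_{r=0}G(B+rP,X-rQ)
=t\tr\widetilde PM^{t}-t\tr\widetilde QM^{t-1},
\end{equation}
where $M=B^{\frac12}XB^{\frac12}$,
$\widetilde P=B^{-\frac12}PB^{-\frac12}$ and
$\widetilde Q=B^{\frac12}QB^{\frac12}$.
\end{lem}

\begin{proof}
The number $G(B,X)$ is the sum of the $t$th powers of the
eigenvalues of $BX$. Since
\[
B^{-\frac12}(B+P)(X-Q)B^{\frac12}=(I+\widetilde P)(M-\widetilde Q),
\]
we have
$G(B+P,X-Q)=\tr\big[(I+\widetilde P)(M-\widetilde Q)\big]^t$ for
small $P$ and $Q$. So $G$ is smooth, and \eqref{E:der} follows from
\eqref{E:trace} with $W=\widetilde PM-\widetilde Q$.
\end{proof}

\section{Monotonicity and Strong Convexity}

\begin{proof}[Proof of Theorem \ref{T:mono}]
Put $P=B_1-B_0\ge0$ and $Q=X_0-X_1\ge0$. Fix $B\in\mathbb{P}$, and
call the right-hand side of \eqref{E:der} $g(X)$. The matrices
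$\widetilde P$ and $\widetilde Q$ are positive semidefinite and do
not depend on $X$, while $M$ is linear in $X$. By Proposition
\ref{P:power}, both $M^t$ and $-M^{t-1}$ are concave in $M$. Hence
$g$ is concave on $\mathbb{P}$. Interchanging the derivatives in $r$
and $s$ of the smooth function $G(B+rP,X+sY-rQ)$ gives
\[
\frac{d}{dr}\Big|_{r=0}q(B+rP,X-rQ)
=-\frac{d^2}{ds^2}\Big|_{s=0}g(X+sY)\ge0.
\]
This holds at every point $(B,X)$ of $\mathbb{P}\times\mathbb{P}$.
So $q$ is nondecreasing along the segment from $(B_0,X_0)$ to
$(B_1,X_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $Y\in\mathbb{H}$ have eigenvalues $y_1,\dots,y_n$. For positive
numbers $b,x$ and small $s$ we have
$G(bI,xI+sY)=b^t\sum_j(x+sy_j)^t$. Therefore
\begin{equation}\label{E:scalar}
q(bI,xI)=t(1-t)\,b^tx^{t-2}\,\|Y\|_2^2.
\end{equation}
Now take $B=A^{\frac{1-t}{t}}$, so that $f(X)=G(B,X)$. The
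eigenvalues of $B$ lie between $\alpha^{\frac{1-t}{t}}$ and
$\beta^{\frac{1-t}{t}}$. By Theorem \ref{T:mono},
\[
q\left(\alpha^{\frac{1-t}{t}}I,\beta I\right)\le q(B,X)\le
q\left(\beta^{\frac{1-t}{t}}I,\alpha I\right).
\]
In view of \eqref{E:scalar}, this is \eqref{E:main}.
\end{proof}

The proof also shows that neither constant can be improved. The
lower one is attained at $(A,X)=(\alpha I,\beta I)$ and the upper
one at $(A,X)=(\beta I,\alpha I)$, in every direction $Y$.

\section{Appendix}

For completeness we prove Proposition \ref{P:power}. The ideas are
classical: the bisection of exponents is from Pedersen's proof of
the L\"owner--Heinz inequality \cite{ped}, and the averaging step is
a form of Ando's argument for the concavity of the geometric mean
\cite{an}.

By continuity it is enough to consider midpoints. Let
$X_1,X_2\in\mathbb{P}$, and put $X=\frac12(X_1+X_2)$ and
$Z_p=\frac12(X_1^p+X_2^p)$ for real $p$. If $c=\frac12(a+b)$, then
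$u^*X_i^cv=(X_i^{a/2}u)^*(X_i^{b/2}v)$. The Cauchy--Schwarz
inequality therefore gives
\begin{equation}\label{E:CS}
|u^*Z_cv|^2\le(u^*Z_au)(v^*Z_bv),\qquad u,v\in\mathbb{C}^n.
\end{equation}

The set $E=\{p:Z_p\le X^p\}$ is closed and contains $0$ and $1$. If
$a,b\in E$, then \eqref{E:CS}, applied to $X^{-a/2}u$ and
$X^{-b/2}v$, shows that $\|X^{-a/2}Z_cX^{-b/2}\|\le1$. The matrix
inside the norm is similar to the positive definite matrix
$X^{-c/2}Z_cX^{-c/2}$, whose eigenvalues are thus at most $1$. So
$c\in E$. It follows that $E$ contains $[0,1]$, which is the
concavity of $X^p$.

Next let $0\le p\le1$, and take $a=p$, $b=-p$ and $u=X^{-p}v$ in
\eqref{E:CS}. Since $Z_0=I$ and $Z_p\le X^p$,
\[
(v^*X^{-p}v)^2\le(v^*X^{-p}v)(v^*Z_{-p}v).
\]
Hence $X^{-p}\le Z_{-p}$, which is the convexity of $X^{-p}$. \qed

\begin{thebibliography}{99}

\bibitem{acgs} J. M. Altschuler, S. Chewi, P. Gerber and
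A. J. Stromme, \emph{Averaging on the Bures--Wasserstein manifold:
dimension-free convergence of gradient descent}, arXiv:2106.08502.

\bibitem{an} T. Ando, \emph{Concavity of certain maps on positive
definite matrices and applications to Hadamard products}, Linear
Algebra Appl. \textbf{26} (1979), 203--241.

\bibitem{rbh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{bjl} R. Bhatia, T. Jain and Y. Lim, \emph{Strong convexity
of sandwiched entropies and related optimization problems}, Rev.
Math. Phys. \textbf{30} (2018), 1850014; arXiv:1807.00978.

\bibitem{brt} S. Brahmachari, R. Rubboli and M. Tomamichel, \emph{A
fixed-point algorithm for matrix projections with applications in
quantum information}, arXiv:2312.14615.

\bibitem{kss} A. Kroshnin, V. Spokoiny and A. Suvorikova,
\emph{Statistical inference for Bures--Wasserstein barycenters},
arXiv:1901.00226.

\bibitem{ls} M. Lewin and J. Sabin, \emph{A family of monotone
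quantum relative entropies}, Lett. Math. Phys. \textbf{104} (2014),
691--705; arXiv:1309.4046.

\bibitem{mds} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr and
M. Tomamichel, \emph{On quantum R\'enyi entropies: a new
generalization and some properties}, J. Math. Phys. \textbf{54}
(2013), 122203.

\bibitem{ped} G. K. Pedersen, \emph{Some operator monotone
functions}, Proc. Amer. Math. Soc. \textbf{36} (1972), 309--310.

\bibitem{sra} S. Sra, \emph{The $p$-Bures--Wasserstein distance via
$3\times3$ block matrices (with application to
$p$-Bures--Wasserstein barycenters)}, arXiv:2610.15889.

\bibitem{wwy} M. M. Wilde, A. Winter and D. Yang, \emph{Strong
converse for the classical capacity of entanglement-breaking and
Hadamard channels via a sandwiched R\'enyi relative entropy}, Comm.
Math. Phys. \textbf{331} (2014), 593--622.

\end{thebibliography}

\end{document}
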